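\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\wx}{\varpi_X}
\newcommand{\wc}{\varpi_C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\RR}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\bfseries\Large Stability Thresholds for Lossless Polariton Solitons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}
The lossless one-dimensional exciton-polariton system has six known frequency bands of stationary solitons, four of which have linearly stable far fields. We analyze the stability of the solitons themselves. For every detuning, the lower band of dark solitons and the lower band of bright solitons each contain exactly one frequency at which spectral stability is lost. Both thresholds are roots of explicit functions. The dark threshold comes strictly before the onset of the exciton discontinuity, and both discontinuous bands are unstable throughout. This settles spectral stability in five bands. In the sixth, the upper band of bright solitons, we prove an oscillatory instability for generic parameters near the linear band edge and, at large negative detuning, at all but a discrete set of frequencies. Over a stable far field, each of these instabilities is also a nonlinear orbital instability.
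}}

\vspace{3ex}
\hrule

\section{Introduction}

In a semiconductor microcavity, photons and excitons exchange energy rapidly enough to form mixed modes called exciton-polaritons. The photons supply dispersion, and the much heavier excitons supply nonlinearity. In one dimension, without pumping or loss, the two wavefunctions obey
\begin{equation}\label{system}
\begin{aligned}
 i\partial_t\psi_X&=(\omega_X+g|\psi_X|^2)\psi_X+\gamma\psi_C,\\
 i\partial_t\psi_C&=(\omega_C-\tfrac12\partial_{xx})\psi_C+\gamma\psi_X .
\end{aligned}
\end{equation}
Here $\gamma>0$ is the coupling, $g\neq0$ is the interaction strength, and $\omega_C-\omega_X$ is the detuning.

Komineas, Shipman and Venakides \cite{KSV} derived six bands of solitons of the form $(\phi_X(x),\phi_C(x))e^{-i\omega t}$. These are listed in Table~\ref{table} in terms of
\[
 \wx=\omega-\omega_X,\qquad \wc=\omega-\omega_C,\qquad \eta=\wx\wc/\gamma^2 .
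\]
Band 1.1, together with $[\omega_X,\omega_C)$ when $\omega_X<\omega_C$, forms a single band of dark solitons called band~D \cite{KSV15}. The stability theorem of \cite{KSV} concerns only the constant far fields. The stability of the solitons is posed there as an open problem.

This work solves that problem for five bands and for part of the sixth. Each of the four bands with a stable far field turns out to contain unstable solitons.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|l|l|}
\hline
Band & $\sgn g$ & Frequencies & Far field \cite{KSV} & Soliton (this work)\\ \hline\hline
3.1, discontinuous & $-$ & $\wc<0$, $\eta>3/2$ & unstable & unstable\\
2.1, bright & $-$ & $\wc<0$, $1<\eta<9/8$ & stable & stable iff $\omega\ge\omega_B$\\
1.1, dark & $+$ & $\wc<0$, $0<\eta<1$ & stable & stable iff $\omega\le\omega_D$\\
3.2, discontinuous & $+$ & $\omega_X<\omega<\omega_C$ & stable & unstable\\
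2.2, bright & $-$ & $\wc>0$, $0<\eta<1$ & stable & see Theorem~\ref{thm:gap}\\
1.2, dark & $+$ & $\wc>0$, $1<\eta<3/2$ & unstable & unstable\\ \hline
\end{tabular}
\caption{\small Spectral stability. The thresholds $\omega_B$ and $\omega_D$ are given in Theorem~\ref{thm:main}.}
\label{table}
\end{table}

The closest earlier result is due to Yulin, Skryabin and Gorbach \cite{YSG}. They found numerically that the dark solitons develop a drift instability, which the discontinuous ones inherit. We prove this for all parameters, locate the onset exactly, and prove stability before it. Salasnich, Malomed and Toigo \cite{SMT} analyzed the uniform states of (\ref{system}) and constructed the dark soliton at $\omega=\omega_X$; we find it to be unstable. A related model with a first-order photon equation is studied in \cite{YZ}. We know of no earlier proof of stability or instability for a soliton of (\ref{system}) with a stable far field.

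We use the constrained-energy method of Vakhitov and Kolokolov \cite{VK} and Grillakis \cite{Gr}. Our dark-soliton criterion is a counterpart of the momentum-slope criterion for scalar Schr\"odinger equations \cite{Ba,DG,Ch}. Those results do not cover (\ref{system}), in which the nonlinear field has no dispersion, and our derivation requires no family of traveling solitons. The instability in band 2.2 comes from a resonance between modes of opposite energy, a mechanism known from \cite{CPV,PSK}.

\section{Lossless polariton solitons: linearization}

Set $\mu=\gamma^2/\wc^2$, $\lambda=1-\eta$, $\epsilon=\sgn\wc$ and $\sigma=-\sgn(g\wc)$. Substitute
\[
 (\psi_X,\psi_C)=\frac{\gamma e^{-i\omega t}}{\sqrt{|g\wc|}}\Big(u,\frac{\gamma}{\wc}w\Big),
\]
and take $\sqrt{2|\wc|}\,x$ and $-\gamma^2t/\wc$ as the new $x$ and $t$. Since (\ref{system}) is reversible, the direction of time is immaterial. The system becomes
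\begin{equation}\label{normal}
 iu_t=(\eta+\sigma|u|^2)u-w,\qquad i\mu w_t=\epsilon w_{xx}+w-u .
\end{equation}
A soliton is a real equilibrium $\Phi=(U,W)$. With
\[
 z=U^2,\qquad d_-=\eta+\sigma z,\qquad d_+=\eta+3\sigma z,
\]
it satisfies $W=d_-U$, $W'=d_+U'$ and $W''=\epsilon(U-W)$ for $x\ne0$. One integration gives the profiles of \cite{KSV}:
\begin{align}
 W'&=(\lambda-z)\sqrt{z+\tfrac12} &&\text{(band D: $\epsilon=-1$, $\sigma=1$)},\label{profD}\\
 W'^2&=z\big[z^2-(2\eta-\tfrac32)z+\eta(\eta-1)\big] &&\text{(band 2.1: $\epsilon=\sigma=-1$)},\label{prof21}\\
 W'^2&=z\big[\lambda\eta+\tfrac12(3\lambda-\eta)z-z^2\big] &&\text{(band 2.2: $\epsilon=\sigma=1$)}.\label{prof22}
\end{align}
In band D, $U$ and $W$ are odd and are positive for $x>0$, where $z$ increases from $\max\{0,-\eta\}$ to $\lambda$. In the bright bands they are even and positive, and $z(0)$ is the least positive root of the bracket. In all three cases $d_\pm>0$ for $x\neq0$, and the far field is approached exponentially. The bright profiles are analytic in $\eta$, by the implicit function theorem in exponentially weighted spaces of even functions, since the only decaying solution $W'$ of the linearized profile equation is odd.

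Writing $(u,w)=\Phi+\xi+i\chi$ with $\xi,\chi$ real and linearizing gives $\partial_t(\xi,\chi)=\cA(\xi,\chi)$, where
\[
 \cA=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
 L_\pm\begin{pmatrix}p\\q\end{pmatrix}=\begin{pmatrix}d_\pm p-q\\ \mu^{-1}(\epsilon q''+q-p)\end{pmatrix}.
\]
The operators $L_\pm$, with domain $L^2\times H^2$, are self-adjoint for the squared norm $\int|p|^2+\mu|q|^2$. Thus $\cA$ is a bounded perturbation of a skew-adjoint operator. Its spectrum is symmetric about both axes.

A soliton is {\em spectrally stable} if the spectrum of $\cA$ lies in $i\RR$. It is {\em orbitally unstable} if solutions that start arbitrarily close to $\Phi$ in $X=(L^2\cap L^\infty)\times H^2$ reach a fixed positive $L^\infty$ distance from the orbit $\{e^{i\theta}\Phi(\cdot-x_0)\}$.

\begin{theorem}\label{thm:basic}
(a) The solitons of bands 1.2 and 3.1 are spectrally unstable.

(b) In bands D, 2.1 and 2.2, every point of the spectrum of $\cA$ off $i\RR$ is an eigenvalue.

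(c) In bands D, 2.1 and 2.2, spectral instability implies orbital instability.
\end{theorem}

\begin{proof}
(a) In a nonzero far field, $d_-=1$ and $d_+=3-2\eta$. Put $b=(1-\epsilon k^2)/\mu$. The far-field symbol of $L_-L_+$ at wavenumber $k$ has determinant $(d_-b-\mu^{-1})(d_+b-\mu^{-1})$ and discriminant
\[
 (d_+d_--b^2)^2+4\mu^{-1}(b+d_+)(b+d_-).
\]
In band 3.1 the determinant is negative for $k\ne0$. In band 1.2 the discriminant is negative when $b=-\sqrt{d_+d_-}$. In both cases there is a growing plane wave. Cutting it off on long, distant intervals gives approximate eigenvectors of $\cA$.

(b) Let $s\notin i\RR$. The exciton block of $s-\cA$ is a matrix multiplier whose determinant $s^2+d_+d_-$ is bounded away from zero. Its Schur complement is, up to a constant matrix factor, a Schr\"odinger operator, and is a relatively compact perturbation of its far-field limit. That limit is invertible, because the far-field symbol of $\cA$ has imaginary eigenvalues: the symbol of $L_+$ is positive definite in band D and equals that of $L_-$ in the bright bands. So $s-\cA$ is Fredholm of index zero.

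(c) We use Lyapunov's series. The exact equation for $Z=(\xi,\chi)$ is $Z_t=\cA Z+\mathcal N(Z)$. Here $\mathcal N$ consists of quadratic and cubic terms in the exciton components, with bounded coefficients, and has no photon component. Choose an eigenvalue $s$ such that $2\re s$ exceeds the supremum of the real parts of the spectrum. Let $f$ be an eigenvector, real if $s$ is real. Put $s_{jk}=js+k\bar s$ and seek
\[
 Z=\sum_{j+k\ge1}e^{s_{jk}t}Z_{jk},\qquad Z_{10}=\overline{Z_{01}}=\delta f,\qquad
 Z_{jk}=(s_{jk}-\cA)^{-1}\mathcal N(Z)_{jk}\quad(j+k\ge2).
\]
These resolvents are $O(1/(j+k))$ on $L^2$. The photon equations then bound the photon components in $H^2$, and the exciton equations bound the exciton components in $L^\infty$. Hence the resolvents are uniformly bounded in the norm of $X$. For small $\delta$, contraction in the norm $\sum\|Z_{jk}\|_X$ gives a small, real, nonconstant solution for $t\le0$ that tends to zero as $t\to-\infty$.

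Choose $t_0$ with $Z_t(t_0)\neq0$. The orbit consists of equilibria, so the state at $t_0$ is not on it. Its distance from the orbit is positive by compactness, since only bounded translations can come close to it. The states at $t\to-\infty$ are the required initial data.
\end{proof}

\section{Stability of polariton solitons}

\subsection{Main theorem: the two thresholds}

For $0<\eta<1$, regard $U\ge0$ as an integration variable, with $z=U^2$ and $W=U(\eta+z)$. Put
\[
 m=\sqrt{1+2z},\qquad h=1+(1+\eta)z+z^2,\qquad G_j=(1-z/\lambda)_+\,h^j/m,
\]
\[
 K=\int_0^{\sqrt\lambda}\frac{2(1-z/\lambda)\,m\,dU}{(\eta+z)(\eta+3z)},\qquad
 M_j=\int_0^\infty(G_j-1)\frac{dW}{W^2}=\int_0^{\sqrt\lambda}\frac{2\,\partial_zG_j}{\eta+z}\,dU .
\]
The two forms of $M_j$ agree by integration by parts. The index for dark solitons is
\begin{equation}\label{DeltaD}
 \Delta_D=K+M_0+2\mu M_1+\mu^2M_2 .
\end{equation}
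For $1<\eta<9/8$, put
\[
 R=\sqrt{\eta(\eta-1)},\qquad \Theta=\operatorname{artanh}\frac{R}{\eta-3/4},\qquad
 J(\eta)=\frac{28\eta-27}{16}R-\Big(\frac98-\eta\Big)^2\Theta .
\]
The index for bright solitons is
\begin{equation}\label{DeltaB}
 \Delta_B=-(1+\mu\eta)^2J''+\mu(3+5\mu\eta)J'-\tfrac{35}4\mu^2J .
\end{equation}

\begin{theorem}\label{thm:main}
Fix any $\omega_X$, $\omega_C$ and $\gamma>0$, and regard $\Delta_D$ and $\Delta_B$ as functions of $\omega$.
\begin{enumerate}
\item {\bf Dark solitons.} $\Delta_D$ has exactly one zero $\omega_D$ in band 1.1. A soliton of band D is spectrally stable if and only if $\omega\le\omega_D$. In particular, the solitons with $\omega_X\le\omega<\omega_C$ are all unstable. The threshold satisfies $\eta_0<\eta(\omega_D)<\frac12$, where $\eta_0>0$ is an absolute constant.
\item {\bf Bright solitons.} $\Delta_B$ has exactly one zero $\omega_B$ in band 2.1. A soliton of this band is spectrally stable if and only if $\omega\ge\omega_B$.
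\end{enumerate}
In each unstable case, the spectrum in the open right half-plane is a single real eigenvalue, and the soliton is orbitally unstable.
\end{theorem}

The proof is given in section~\ref{sec:main}.

\subsection{The upper band of bright solitons}

In band 2.2 the linearized energy has infinitely many positive and infinitely many negative directions, and the instability is of another kind. The limit $\eta\to1$ is the small-amplitude limit at the edge of the linear upper polariton band.

\begin{theorem}\label{thm:gap}
There are $\mu_0>0$ and a connected open set $\mathcal U$ of pairs $(\eta,\mu)$ with the following properties.

(a) $\mathcal U$ contains $(0,1)\times(0,\mu_0)$. For every $M>0$ it contains $(\eta_M,1)\times(0,M)$ for some $\eta_M<1$.

(b) For $(\eta,\mu)\in\mathcal U$ outside the zero set of a nonzero real-analytic function, the soliton of band 2.2 has a nonreal eigenvalue with positive real part and is orbitally unstable.

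(c) If $\omega_X-\omega_C>\gamma/\sqrt{\mu_0}$, this instability occurs at all frequencies of band 2.2 except for a set with no accumulation point in the band.
\end{theorem}

The proof is given in section~\ref{sec:gap}.

\section{Proof of Theorem~\ref{thm:main}: derivation of the thresholds}\label{sec:main}

\subsection{Reduction to quadratic forms}

The following two lemmas are versions of the classical arguments of \cite{VK,Gr}, arranged so that no spectral gap is needed. An operator and its form are denoted by the same letter.

\begin{lemma}\label{lem:ST}
Let $S\ge0$ and $T$ be real self-adjoint operators with bounded difference, and let $\cA(\xi,\chi)=(T\chi,-S\xi)$. Suppose that the form $T$ is nonnegative on a hyperplane. Then $\cA$ has at most one eigenvalue with $\re s>0$, and it is real. If $T\ge0$ on $(\ker S)^\perp$, there is none. Otherwise the spectrum of $\cA$ meets $(0,\infty)$.
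\end{lemma}

\begin{proof}
Let $s\xi=T\chi$ and $s\chi=-S\xi$ with $\re s>0$ and $(\xi,\chi)\ne0$. Then $\chi\neq0$, $\chi\perp\ker S$, and $S(\xi)>0$. Also $T(\chi)=-(s/\bar s)S(\xi)$, so $s$ is real and $T(\chi)<0$. For real eigenvectors with distinct positive eigenvalues,
\[
 T(\chi_1,\chi_2)=-(s_1/s_2)S(\xi_1,\xi_2)=-(s_2/s_1)S(\xi_1,\xi_2).
\]
This forces $T(\chi_1,\chi_2)=0$ and makes $T$ negative definite on a plane, which is impossible.

Now let $T(\chi)<0$ for some $\chi\perp\ker S$. After truncation by spectral projections of $S$, we may assume $\langle S^{-1}\chi,\chi\rangle<\infty$. For $0<\delta<1$, the bottom of the spectrum of $T+s^2(S+\delta)^{-1}$ is continuous in $s$. It is negative for small $s$, and it is positive for large $s$ because $S+\delta+s^2(S+\delta)^{-1}\ge2s$. Both statements are uniform in $\delta$, so it vanishes at some $s_\delta$ in a fixed compact subset of $(0,\infty)$. A Weyl sequence $\chi_n$ gives vectors $Z_n=(-s_\delta(S+\delta)^{-1}\chi_n,\chi_n)$ with $\|(\cA-s_\delta)Z_n\|\le(\delta+o(1))\|Z_n\|$. Any limit point of $s_\delta$ as $\delta\to0$ is therefore in the spectrum.
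\end{proof}

\begin{lemma}\label{lem:Q}
Let a real quadratic form $Q$ take a negative value and be nonnegative on a hyperplane $Y_0$. Suppose that $\ell=Q(\chi_*,\cdot)$ is not identically zero on $Y_0$. Then $Q\ge0$ on $\ker\ell$ if and only if $D:=\ell(\chi_*)\le0$.
\end{lemma}

\begin{proof}
If $D\le0$, then $\chi_*\notin Y_0$, for otherwise the Cauchy--Schwarz inequality would give $\ell=0$ on $Y_0$. Given $\chi\in\ker\ell$, choose $c$ with $\chi-c\chi_*\in Y_0$. Then $0\le Q(\chi)+c^2D\le Q(\chi)$. If $D>0$ and $Q(\chi)<0$, then $\chi-\ell(\chi)\chi_*/D$ lies in $\ker\ell$, and $Q$ takes the value $Q(\chi)-\ell(\chi)^2/D<0$ there.
\end{proof}

For $\epsilon=-1$, the forms of $L_\pm$ on $L^2\times H^1$ are
\begin{equation}\label{forms}
 Q_\pm(p,q)=\int\Big[d_\pm\Big(p-\frac q{d_\pm}\Big)^2+q'^2+\Big(1-\frac1{d_\pm}\Big)q^2\Big]dx .
\end{equation}
On each open half-line, $v_-=W$ and $v_+=W'$ are nonvanishing solutions of $v_\pm''=(1-1/d_\pm)v_\pm$. We apply Jacobi's identity
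\begin{equation}\label{jacobi}
 q'^2+(v''/v)q^2=v^2\big((q/v)'\big)^2+\big(q^2v'/v\big)'
\end{equation}
to compactly supported $q$ and extend by density. This shows that $Q_\pm\ge0$ on the hyperplane $q(0)=0$, both in band D and in band 2.1.

\subsection{The criterion for dark solitons}

In band D, $W'$ is continuous and positive, and $W''(0\pm)=\mp U(0+)$. For $v=W'$, the last term of (\ref{jacobi}) integrates over the two half-lines to $2U(0+)q(0)^2/W'(0)\ge0$. Hence $L_+\ge0$.

An element of $\ker L_+$ is a multiple of $(U',W')$ on each half-line, with the same multiple on both because $q$ is continuous. For $\eta>0$, the kernel is thus spanned by $\Phi'$. For $\eta<0$ it is trivial, since $W''$ jumps and so $W'\notin H^2$. For $\eta=0$ it is also trivial, since $U=W^{1/3}$ and so $U'\notin L^2$.

We use Lemma~\ref{lem:ST} with $S=L_+$ and $T=L_-$, together with Theorem~\ref{thm:basic}(b). Because $d_-<1$, the value $Q_-(q,q)=\int q'^2+(d_--1)q^2$ is negative when $q$ is a wide cutoff of the constant $1$. {\em This proves instability for $\eta\le0$.}

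Let $0<\eta<1$. Stability is equivalent to $Q_-\ge0$ on the kernel of $\ell=\langle\Phi',\cdot\rangle$. Put $\tilde p=p-q/d_-$. The identity $\lambda-W^2=(\lambda-z)h$ gives
\[
 \ell=\int U'\tilde p-\frac{j'}{W}\,q,\qquad
 j:=\tfrac12\big[\lambda-U^2+\mu(\lambda-W^2)\big]=\tfrac12(\lambda-z)(1+\mu h).
\]
The functions $1-1/d_-$ and $j'/W$ decay exponentially. So $Q_-$ and $\ell$ extend continuously to the space $Y$ with norm $\|\tilde p\|_2+\|q'\|_2+|q(0)|$. Since $L^2\times H^1$ is dense in $Y$, we may test the sign on $\ker\ell$ in $Y$.

Let $\theta$ be the odd primitive of $j/W^2$ with $\theta=-j(0)/(W'(0)^2x)+O(x)$ near $0$. Then $q_*=W\theta$ is smooth and bounded, $q_*'$ decays exponentially, and
\[
 -q_*''+(1-1/d_-)q_*=-(W^2\theta')'/W=-j'/W .
\]
Thus the element $\chi_*\in Y$ with $\tilde p=U'/d_-$ and $q=q_*$ satisfies $Q_-(\chi_*,\cdot)=\ell$. By Lemma~\ref{lem:Q}, the soliton is stable exactly when
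\[
 D=2\int_0^\infty\Big(\frac{U'^2}{d_-}-j'\theta\Big)dx\le0 .
\]
By (\ref{profD}), $\int_0^\infty U'^2/d_-\,dx=\lambda K/\sqrt8$ and
\[
 F:=j^2/W'=\lambda(G_0+2\mu G_1+\mu^2G_2)/\sqrt8 .
\]
Regard $F$ as a function of $W$, equal to zero for $W>\sqrt\lambda$. Integration by parts gives
\[
 -\int_\delta^\infty j'\theta\,dx=j(\delta)\theta(\delta)+\int_\delta^\infty\frac{j^2}{W^2}\,dx
 =\int_{W(\delta)}^\infty\big(F-F(0)\big)\frac{dW}{W^2}+O(\delta).
\]
Hence $D=\lambda\Delta_D/\sqrt2$, and {\em a soliton of band 1.1 is stable if and only if $\Delta_D\le0$.}

\subsection{Existence and uniqueness of the dark threshold}

In bands 1.1 and 2.1, $\eta$ is a decreasing function of $\omega$, and we use it as the parameter. A dot denotes $\eta\,d/d\eta$ at fixed $\omega_X,\omega_C,\gamma$. The definitions of $\eta$ and $\mu$ give
\begin{equation}\label{flow}
 \dot\mu=-2n\mu,\qquad\text{where}\quad r=\mu\eta,\quad n=\frac r{1+r}\in(0,1).
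\end{equation}
Write $\Delta_D=A-2\mu B+\mu^2C$ with $A=K+M_0$, $B=-M_1$ and $C=M_2$. We first estimate these three functions of $\eta$.

\subsubsection*{The coefficient $A$.}
Substitute $U=\sqrt\eta\,t$. Then $dW/W^2=\eta^{-3/2}d\nu$ and
\[
 a:=\eta^{3/2}A=\int_0^\infty(vH+G_0-1)\,d\nu,\qquad
 d\nu=\frac{(1+3t^2)\,dt}{t^2(1+t^2)^2},\qquad v=\frac{2t^2(1+t^2)}{(1+3t^2)^2}\le\frac14,
\]
where $H=(1-z/\lambda)_+m$. One has $\int z\,d\nu=\pi\eta$ and
\[
 c:=\int v\,d\nu=\frac{\pi}{1+\sqrt3}\in(1.1499,\,1.15).
\]
From $1-z/\lambda\le H\le1$ and $1-z-z/\lambda\le G_0\le1$ we obtain
\begin{equation}\label{abound}
 c-\pi\eta\Big(1+\frac5{4\lambda}\Big)\le a\le\eta^{3/2}K\le c .
\end{equation}
At fixed $t$, and for $z<\lambda$,
\[
 \dot H=-\frac{zm}{\lambda^2}+\Big(1-\frac z\lambda\Big)\frac zm<0,\qquad
 \dot G_0=-\frac z{\lambda^2m}-\Big(1-\frac z\lambda\Big)\frac z{m^3}<0 .
\]
Hence $\dot a<0$. Also $H-2\dot H\ge(1+z+2z^2)/m\ge1$ and $G_0-2\dot G_0\ge(1+z)/m\ge1$ for $z<\lambda$. The set $z>\lambda$ has $\nu$-measure $\eta^{3/2}/\sqrt\lambda$, so $a-2\dot a\ge c-\frac54\eta^{3/2}/\sqrt\lambda$. Together with (\ref{abound}), this gives
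\begin{equation}\label{asmall}
 a>0\quad\text{and}\quad a-2\dot a>1.09\qquad(\eta\le\tfrac18).
\end{equation}

\subsubsection*{The coefficient $B$.}
Put $y=W/\sqrt\lambda$, so that $G_1=(1-y^2)_+/m$ and $G_2=hG_1$. With integrals taken over $0<y<1$, set
\[
 I_0=\int\frac{dW}{\lambda m},\qquad I_1=\int\frac{(1-y^2)\,dU}{m^3(\eta+z)} .
\]
Integration by parts gives $B=2(I_0+I_1)$, so $0<B\le2/\sqrt\lambda+\pi/\sqrt\eta$. At fixed $W$ one has $\partial_\eta z=-2z/(\eta+3z)$ and $\partial_\eta y^2=y^2/\lambda$. Differentiating $M_1$ at fixed $W$ and dropping the negative term, we get
\begin{equation}\label{Bdot}
 -\dot B\le\int\frac{2\eta(1-y^2)\,dU}{m^3(\eta+z)^2}\le\min\Big\{B,\ \frac{\pi}{2\sqrt\eta}\Big\}.
\end{equation}
Since $G_1\le1/m$,
\[
 b:=\sqrt\eta\,B\ge\sqrt\eta\int_0^\infty\Big(1-\frac1m\Big)\frac{dW}{W^2}=\int_0^\infty\frac{2\,dt}{(1+t^2)(1+2\eta t^2)^{3/2}} .
\]
The last integral is convex and decreasing in $\eta$. At $\eta=\frac12$ it has value $\frac43$ and slope $-\frac45$. At $\eta=\frac18$ it equals $16\pi/(9\sqrt3)-\frac43$. Therefore
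\begin{equation}\label{bbound}
 b\ge\tfrac{26}{15}-\tfrac45\eta\quad(0<\eta<1),\qquad b>1.88\quad(\eta\le\tfrac18).
\end{equation}

\subsubsection*{The coefficient $C$.}
Direct calculation gives $\partial_z(h/m)=(\eta+3z)(1+z)/m^3$. It follows that $\partial_\eta(h/m)=-z/m^3$ at fixed $W$. Thus
\begin{equation}\label{Cdot}
 \dot C=-\eta\int_{y<1}\Big[\frac{y^2h}{\lambda m}+\frac{(1-y^2)z}{m^3}\Big]\frac{dW}{W^2}\le-\eta(I_0+I_1)=-\frac{\eta B}2 .
\end{equation}
Next, $\sqrt\lambda\,C=-2+\int_0^1(y^{-2}-1)(h/m-1)\,dy$. Integrating by parts with the primitive $-(1-y)^2/y$ and putting $U=\sqrt\lambda\,t$ yields
\[
 \frac{\sqrt\lambda}2\,C=-1+\lambda\int_0^1(1-\eta t-\lambda t^3)^2\,\frac{(\eta+3z)(1+z)}{(\eta+z)m^3}\,dt .
\]
At $\eta=\frac18$, the bound $m^3\ge(1+z)^2$ shows that the fraction is at most
\[
 \frac{1+24z}{(1+8z)(1+z)}<1.9,
\]
the last inequality being $15.2z^2-6.9z+0.9>0$. The squared factor has integral $\frac{143}{240}$, and $\frac78\cdot1.9\cdot\frac{143}{240}<1$. So $C<0$ for $\eta\ge\frac18$. As $\eta\to0$, the fraction tends to $3(1+z)/m^3\ge3(1-2t^2)$. Hence $\frac12C(0+)\ge-1+3(\frac9{14}-\frac29)>0$.

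\subsubsection*{Existence of a zero.}
As $\eta\to0$ we have $A\sim c\eta^{-3/2}$, $B^2=O(1/\eta)$ and $C\to C(0+)>0$. So there is an absolute $\eta_0>0$ such that $\Delta_D>0$ for $\eta\le\eta_0$ and all $\mu$. For $\eta\ge\frac12$, the inequalities $(\lambda-z)m^2\le\eta+3z$ and $\partial_zG_0<-1/(\lambda m)$ give $A<0$. Since $B>0>C$ there, $\Delta_D<0$.

\subsubsection*{Uniqueness of the zero.}
It suffices to show that $\Delta_D/\mu^2$ has a negative $\eta$-derivative at each of its zeros. Put $\alpha=\frac32-4n$. By (\ref{flow}) and (\ref{Cdot}),
\begin{equation}\label{E}
 E:=\eta^{5/2}\mu^2\frac{d}{d\eta}\frac{\Delta_D}{\mu^2}\le\dot a-\alpha a+\varphi,\qquad
 \varphi:=-2r\sqrt\eta\,\dot B-\Big(4nr+\frac{r^2}2\Big)b .
\end{equation}

{\em Case 1: $C\le0$ at the zero.} Then $2\mu B\le A$, that is, $0<2rb\le a$. Since $M_0\le M_1$, (\ref{abound}) gives $a\le c-\eta b$, and so $(2r+\eta)b\le c$. If $r\ge\frac13$, then (\ref{bbound}) gives $(2r+\eta)b\ge\frac{52}{45}>c$. Hence $r<\frac13$ and $n<\frac14$. By (\ref{Bdot}), $\varphi\le2rb(1-2n)\le(1-2n)a$. Therefore $E\le\dot a+(2n-\frac12)a<0$.

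{\em Case 2: $C>0$ at the zero.} Then $\eta<\frac18$, and (\ref{Bdot}) and (\ref{bbound}) give
\[
 (1+r)\varphi\le\pi r(1+r)-1.88\cdot\tfrac92r^2\le3.15r-5.3r^2<0.47 .
\]
If $\alpha\ge\frac12$, then (\ref{asmall}) gives $\alpha a-\dot a>0.54$, so $E<0$. Otherwise $\alpha a-\dot a\ge c_1\alpha$, where $c_1=1.09$ for $0\le\alpha<\frac12$ by (\ref{asmall}), and $c_1=1.15$ for $\alpha<0$ by (\ref{abound}). Since $(1+r)\alpha=1.5-2.5r$,
\[
 (1+r)E\le-5.3r^2+(3.15+2.5c_1)r-1.5c_1 .
\]
This quadratic has negative discriminant for both values of $c_1$, because $5.875^2<34.662$ and $6.025^2<36.57$. Again $E<0$. This proves part 1.

\subsection{The bright threshold}

In band 2.1, $W>0$ on the whole line, so (\ref{forms}) and (\ref{jacobi}) show that $L_-\ge0$ with kernel spanned by $\Phi$. Also $Q_+(\Phi)=-2\int z^2<0$. After the exchange $(\xi,\chi)\mapsto(\chi,-\xi)$, Lemma~\ref{lem:ST} applies with $S=L_-$ and $T=L_+$.

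Differentiating the unscaled profile equations in $\omega$ and then rescaling gives a solution of $L_+\chi_*=\Phi$. The number $\langle\chi_*,\Phi\rangle$ is a positive multiple of $dN/d\omega$, where $N=\int\phi_X^2+\phi_C^2$. By Lemma~\ref{lem:Q}, stability is equivalent to $dN/d\omega\le0$.

The soliton is a critical point of the action $\int W'^2+W^2-2UW+\eta U^2-\frac12U^4$. The $\eta$-derivative of the critical value is therefore $\int z\,dx$. By (\ref{prof21}), this equals
\[
 \int_0^{z(0)}\frac{(\eta-3z)\,dz}{\sqrt{(\eta-\frac34-z)^2-\varrho^2}}=4\varrho^2\Theta+3R=J',\qquad
 \varrho=\sqrt{\tfrac9{16}-\tfrac\eta2} .
\]
The critical value and $J$ both vanish as $\eta\to1$, so they are equal. In unscaled variables the action is $\gamma^4|\wc|^{-5/2}J/(\sqrt2|g|)$, and its $\omega$-derivative is $-N$. Differentiating twice gives
\[
 \frac{dN}{d\omega}=\frac{\Delta_B}{|g|\sqrt{2|\wc|}} .
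\]

It remains to count the zeros of
\[
 V:=-\frac{\Delta_B}{(1+r)^2}=J''-n(3+2n)\frac{J'}\eta+\frac{35}4n^2\frac J{\eta^2}.
\]
We have $R<\frac38$, $\varrho<\frac14$ and $\Theta\le\sinh\Theta=R/\varrho$. Thus $0<J'<\frac32$ and $0<J<\frac3{16}$. Further,
\[
 J''=2\Big(\frac\eta R-\Theta\Big),\qquad
 J'''=-\frac1R\Big[\frac1{\eta-1}+\frac{3/2-\eta}{9/8-\eta}\Big]\le-\frac{64}3\Big(1+\sqrt{\tfrac38}\Big)^2<-50,
\]
by $\frac32-\eta>\frac38$ and the Cauchy--Schwarz inequality. So $V\to+\infty$ as $\eta\to1$, and $V\to-\infty$ as $\eta\to\frac98$.

At a zero of $V$ we have $J''>-2$. By (\ref{flow}), $|dn/d\eta|=n(1-n)|1-2n|/\eta\le\frac14$. In $dV/d\eta$, the term containing $J''$ is then at most $10$, and the terms containing $dn/d\eta$ total at most $3$. The remaining terms other than $J'''$ total at most $(5+\frac{35}4)\frac32<21$. Hence $dV/d\eta<0$ at every zero, and the zero is unique. This proves part 2. The last assertion of the theorem follows from Lemma~\ref{lem:ST} and Theorem~\ref{thm:basic}.

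\section{Proof of Theorem~\ref{thm:gap}: oscillatory instability}\label{sec:gap}

\subsection{An integral equation}

Put $s=-i\tau$, and let $\Psi$ be the pair of photon components of $\xi+i\chi$ and $\xi-i\chi$. Define
\[
 P=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
 N_z=\big(\eta+zP-\tau\operatorname{diag}(1,-1)\big)^{-1},\qquad \Gamma=N_zPN_0 .
\]
The matrix $z\Gamma=N_0-N_z$ is symmetric. In the eigenvalue problem the exciton components equal $N_z\Psi$, and
\begin{equation}\label{channels}
 -\Psi''+\operatorname{diag}(\kappa^2,-k^2)\Psi=z\Gamma\Psi,\qquad
 \kappa^2=\mu\tau-1-\frac1{\tau-\eta},\quad k^2=\mu\tau+1-\frac1{\tau+\eta}.
\end{equation}
We use a small $\kappa$ with $\re\kappa>0$ as the spectral parameter. We take the analytic branches of $\tau$ and $k$ for which $\tau>\eta$ and $k>0$ when $\kappa$ is real. Then $k^2=2+\kappa^2+2\eta/(\tau^2-\eta^2)$.

In the regimes below, $\Gamma$ is close to a constant positive definite matrix, so $\rho=(z\Gamma)^{1/2}$ is defined. Let $\cK$ be the operator on even $L^2$ functions with kernel
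\[
 \rho(x)\operatorname{diag}\Big(\frac{e^{-\kappa|x-x'|}}{2\kappa},\ \frac{ie^{ik|x-x'|}}{2k}\Big)\rho(x').
\]
If $\im\kappa>0$, then (\ref{channels}) gives $\im\tau>0$ and $\im k>0$. A nonzero solution of $\cK f=f$ then yields an $H^2$ solution of (\ref{channels}), and so a nonreal eigenvalue with $\re s>0$.

The bracket in (\ref{prof22}) equals $(z_0-z)(z+z_1)$, with $\frac32\lambda<z_0<2\lambda$ and $z_1>\eta/2$. Hence $z'^2=4zW'^2/(\eta+3z)^2\ge\frac29z^2(z_0-z)$, and integration gives
\begin{equation}\label{decay}
 z(x)\le2\lambda\sech^2\big(x\sqrt{\lambda/12}\big).
\end{equation}

\subsection{Construction of the eigenvalue}

{\em Small $\mu$.} Put $\kappa=\zeta\mu^2\int z$ with $|\zeta-1|\le\frac12$. Uniformly in $\eta$,
\[
 \Gamma=\mu^2\big(\Gamma_0+O(\mu)\big),\quad \Gamma_0=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad
 k=\sqrt2+O(\mu^2),\quad \im k=O(\mu^4\lambda).
\]
As in Simon's weak-coupling argument \cite{Si}, split the constant $1/(2\kappa)$ from the first entry of the kernel. What remains of that entry is at most $|x-x'|/2$ in modulus. By (\ref{decay}), the remaining operator has Hilbert--Schmidt norm $O(\mu^2)$, uniformly in $\eta$. Thus
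\[
 \cK=\zeta^{-1}\Pi+O(\mu),
\]
where $\Pi$ is the orthogonal projection onto $\sqrt z\,\Gamma_0^{1/2}(1,0)^T$. So $\cK$ has a simple eigenvalue $\Lambda$ close to $\Lambda_0=1/\zeta$, and the rest of its spectrum is $O(\mu)$.

{\em Small $\lambda$.} Let $\mu$ lie in a compact subset of $(0,\infty)$. Put $\kappa=\sqrt\lambda\,\zeta$ and $y=\sqrt\lambda\,x$. As $\lambda\to0$, we have $z/\lambda\to2\sech^2y$, $\tau-\eta\to1/\mu$ and $\Gamma_{11}\to2\mu^2$. The second entry of the kernel contributes $O(\sqrt\lambda)$. By (\ref{decay}), the rescaled $\cK$ converges in Hilbert--Schmidt norm. Its limit has the same nonzero eigenvalues as
\[
 4\mu^2\sech y\,(-\partial_y^2+\zeta^2)^{-1}\sech y .
\]
For $\zeta>0$, the largest of these is $\Lambda_0=4\mu^2/(\zeta^2+\zeta)$. It is simple, with the positive eigenfunction $(\sech y)^{1+\zeta}$. So $\cK$ has a simple eigenvalue $\Lambda$ close to $\Lambda_0$ for $\zeta$ in a small disc about the positive root of $\Lambda_0=1$.

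In both regimes $\Lambda$ is analytic in $\zeta$. By Rouch\'e's theorem and Cauchy's estimates, the equation $\Lambda=1$ has a unique root $\kappa_*$ in the disc considered, and $\re\partial_\kappa\Lambda<0$ on the segment from $\re\kappa_*$ to $\kappa_*$. The root is real-analytic in $(\eta,\mu)$. When $\mu$ and $\lambda$ are both small, $\int z\sim4\sqrt\lambda$, so the second root lies in the first disc and the two coincide. Use the first construction for $\mu<\mu_0$ and the second for $\mu_0/2<\mu<M$, for every $M$. This defines $\kappa_*$ on a connected open set $\mathcal U$ as in (a).

\subsection{The sign of the growth rate}

For real $\kappa$, the matrix $\rho$ is real and symmetric. An even unit eigenvector $f$ for $\Lambda$ then satisfies
\begin{equation}\label{golden}
 \im\Lambda=\im\langle\cK f,f\rangle=\frac1{2k}\Big|\int(\rho f)_2\cos kx\,dx\Big|^2\ge0 .
\end{equation}
Integrating $\partial_\kappa\Lambda$ from $\re\kappa_*$ to $\kappa_*$ shows that $\im\kappa_*$ is a positive multiple of $\im\Lambda(\re\kappa_*)$. Hence $\im\kappa_*\ge0$ on $\mathcal U$.

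For fixed $\eta$ and $\mu\to0$, the modulus of the integral in (\ref{golden}), divided by $\mu$, tends to a positive multiple of $|\int z\cos(\sqrt2x)\,dx|$. As $\eta\to0$, quadrature of (\ref{prof22}) shows that $z$ tends to $\frac32\cos^2(x/3)$ for $|x|<3\pi/2$ and to zero elsewhere. By (\ref{decay}) and dominated convergence,
\[
 \int z\cos(\sqrt2x)\,dx\ \longrightarrow\ -\frac3{7\sqrt2}\sin\frac{3\pi}{\sqrt2}\neq0 .
\]
Fix $\eta_1$ at which this integral is nonzero, and decrease $\mu_0$ so that $\im\kappa_*>0$ on $\{\eta_1\}\times(0,\mu_0)$. The analytic function $\im\kappa_*$ is thus not identically zero. With Theorem~\ref{thm:basic}(c), this proves (b).

Under the hypothesis of (c), $\wc>\gamma/\sqrt{\mu_0}$ throughout band 2.2. The band is then an analytic curve in $(0,1)\times(0,\mu_0)$ that crosses $\eta=\eta_1$. The zeros of $\im\kappa_*$ along it are therefore isolated, which proves (c).

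\section{Concluding Discussion}

A stable far field does not make a polariton soliton stable. The dark and bright families that emerge from the bottom of the lower polariton band are spectrally stable at small amplitude, and each loses stability exactly once. For dark solitons the unstable mode is even, since $Q_-\ge0$ on odd functions. It therefore breaks the antisymmetry of the soliton, in agreement with the drift reported in \cite{YSG}. At positive detuning, the term that forces this instability is $K$, which diverges as the exciton profile steepens toward its jump.

Two questions remain open. Theorem~\ref{thm:gap} does not decide band 2.2 outside $\mathcal U$ or on the exceptional set. Also, the stability in Theorem~\ref{thm:main} is spectral only. The energy of (\ref{system}) controls neither the supremum nor the gradient of the exciton field, so the usual passage to nonlinear stability does not apply directly.

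\end{document}
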